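\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\J}{\boldsymbol{J}}
\newcommand{\ph}{\boldsymbol{\phi}}
\newcommand{\ps}{\boldsymbol{\psi}}
\newcommand{\e}{\boldsymbol{\hat e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}

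\title[Rotating waves on a spherical ferromagnet]{Rotating waves of every angular momentum on a spherical ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Landau-Lifshitz equation on a sphere with normal anisotropy has infinitely many non-static rotating solutions of degree zero, for every anisotropy and every angular momentum. The least energy at given angular momentum has a corner at the critical value $4\pi$, and on both sides of it the minimizers rotate with frequencies tending to the nonzero one-sided slopes. For weak anisotropy, rotating minimizers exist on a range that exhausts $[0,12\pi)\setminus\{4\pi\}$, and there is no minimizer at $12\pi$.
\end{abstract}

\maketitle

\section{Introduction}
A thin spherical shell with easy normal axis is modelled \cite{Krav} by fields $\m:\St\to\St$ with energy
\[
E(\m)=\frac12\int_{\St}\Big[|\nabla\m|^2+\kappa\big(1-(\m\cdot\y)^2\big)\Big]\dd\sigma(\y),\qquad\kappa>0,
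\]
which evolve by the Landau-Lifshitz equation
\begin{equation}\label{eq:LL}
\del_t\m=\m\times\big[\Delta_{\St}\m+\kappa(\m\cdot\y)\y\big].
\end{equation}
If $\omega(\m)$ is the Jacobian of $\m$, then the degree and the angular momentum are
\[
Q(\m)=\frac1{4\pi}\int_{\St}\omega(\m)\dd\sigma,\qquad
\J(\m)=\int_{\St}\big[\m+\omega(\m)\,\y\big]\dd\sigma .
\]
The vector $\J$ is conserved by \eqref{eq:LL}. It generates the joint rotations $\m_R(\y)=R\m(R^{-1}\y)$, $R\in\mathrm{SO}(3)$, which preserve $E$ and $Q$ and send $\J$ to $R\J$. A field is \emph{equivariant} if it is fixed by all joint rotations about some axis.

By a \emph{rotating wave} we mean a smooth field $\m$, not equivariant, such that $\m_{R(\Omega t)}$ solves \eqref{eq:LL} with a frequency $\Omega\ne0$. Here $R(\alpha)$ is the rotation by $\alpha$ about a fixed axis, which points along $\J(\m)$ if $\J(\m)\neq0$. Such a solution is periodic in time and not static. Natural candidates are the minimizers for
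\begin{equation}\label{eq:inf}
e(j)=\inf\{E(\m):\m\in\cM,\ |\J(\m)|=j\},\qquad \cM=\{\m\in H^1(\St;\St):Q(\m)=0\}.
\end{equation}

Melcher and Sakellaris \cite{MS} proved that $E_0=\inf_{\cM}E<8\pi$ and that \eqref{eq:inf} has a smooth non-equivariant minimizer for $4\pi<j<4\pi+\eps(\kappa)$. Their argument does not exclude $\Omega=0$, and they asked for the dependence of $e$ on $j$ and for an estimate of the frequency. Schroeder \cite{Sch} studied axisymmetric skyrmions and their local minimality for $\kappa>24$, and used a {\L}ojasiewicz inequality to obtain non-static periodic solutions by constrained minimization. Static saddle points were found in \cite{GMM}. For periodic solutions without anisotropy see \cite{DY}. Here we remove the restriction on the angular momentum, prove a frequency gap, and find where minimization stops working.

\begin{theorem}
\begin{enumerate}
\item[(A)] For every $\kappa>0$ and every $\J_0\in\R^3$ there are rotating waves $\m_k\in\cM$, $k\ge k_0$, with $\J(\m_k)=\J_0$. With $\mu_0=\tanh\big(\frac12+\frac{|\J_0|}{8\pi}\big)$, their energies and frequencies satisfy
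\[
E(\m_k)=8\pi\mu_0k+O(1),\qquad\Omega_k=(1-\mu_0^2)k+o(k).
\]
\item[(B)] For every $\kappa>0$ we have $e(j)>e(4\pi)=E_0$ for all $j\ne4\pi$. There is $\eps>0$ such that, for $0<|j-4\pi|<\eps$, the infimum \eqref{eq:inf} is attained and every minimizer is a rotating wave. There are $\Omega_\pm\in(0,\infty)$ such that, for any choice of minimizers, the frequencies $\Omega(j)$ satisfy
\[
\lim_{j\to4\pi\pm}\Omega(j)=\lim_{j\to4\pi\pm}\frac{e(j)-e(4\pi)}{j-4\pi}=\pm\Omega_\pm .
\]
\item[(C)] For every $j_1<12\pi$ there is $\kappa_1>0$ such that, for $\kappa\le\kappa_1$ and $0\le j\le j_1$, the infimum \eqref{eq:inf} is attained, and every minimizer is a rotating wave unless $j=4\pi$. The number $12\pi$ is optimal: if $\kappa\le\frac12$ and $j=12\pi,20\pi,28\pi,\dots$, then $e(j)=E_0+j-4\pi$ and \eqref{eq:inf} is not attained.
\end{enumerate}
\end{theorem}

By (C), the attainment result of \cite{MS} does not extend to all angular momenta. By (A), its dynamical conclusion does. The waves in (A) minimize the energy in a class with $k$-fold symmetry, and they concentrate along the equator. Part (B) answers the question of \cite{MS} near $4\pi$, with $\Omega_\pm$ given by \eqref{eq:Omega}. Explicit ranges of attainment are stated in Lemma \ref{lem:range}.

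For (B) we need to know that the minimizers of $E$ in $\cM$ are equivariant, and we include a proof by rearrangement. The planar counterpart was recently settled in \cite{DMSS, Duan, Li} by calibrations and pointwise energy identities.

Two questions remain open. We do not determine the set of all $j$ for which \eqref{eq:inf} is attained, in particular for large $\kappa$. Nor do we know whether $\Omega\neq0$ for minimizers outside the ranges in (B) and (C).

\section{Notation and preliminaries}
\subsection*{Coordinates and variations}
We use polar coordinates $(\theta,\chi)$ about $\e_3$, with unit vectors $\e_\theta,\e_\chi$, and the conformal variable $s=\log\tan(\theta/2)$. Thus $\sin\theta=\sech s$ and $\cos\theta=-\tanh s$. From now on $R(\alpha)$ is the rotation about $\e_3$. Variations are taken in the form $\Pi(\m+\ph)$, where $\Pi(\bs x)=\bs x/|\bs x|$.

Put $Z\m=\del_\chi\m-\e_3\times\m$, so that $Z\m=0$ expresses equivariance about $\e_3$. We take three facts from \cite[Lemmas 2, 3 and 5]{MS}. First,
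\begin{equation}\label{eq:dJ}
\delta J_3(\m)\langle\ph\rangle=\int_{\St}\m\cdot(\ph\times Z\m)\dd\sigma\qquad\text{for }\ph\perp\m .
\end{equation}
Second, $\m_{R(\Omega t)}$ solves \eqref{eq:LL} if $\m$ is a smooth solution of
\begin{equation}\label{eq:EL}
\delta E(\m)=\Omega\,\delta J_3(\m).
\end{equation}
Third, a field $\m\in\cM$ with $Z\m=0$ has the same value $p\e_3$, $p=\pm1$, at both poles, and $\J(\m)=4\pi p\e_3$.

Equation \eqref{eq:EL} has the form $\Delta\m+|\nabla\m|^2\m=\bs f$ with $|\bs f|\le\kappa+|\Omega|(1+|\nabla\m|)$. The regularity theory for approximately harmonic maps \cite{Moser} shows that weak solutions are smooth, and that an $H^1$-convergent sequence of solutions with bounded $\Omega$ converges smoothly. Solutions are then real analytic \cite{Morrey}.

\subsection*{Concentration}
Let $\m_n\rightharpoonup\m$ locally in $H^1$ be maps from a surface to $\St$ with bounded Dirichlet integrals. By \cite[Theorem E.1]{BCL} and \cite[Lemma 4.3]{Lions}, along a subsequence
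\begin{equation}\label{eq:cc}
\omega(\m_n)\rightharpoonup\omega(\m)+4\pi\sum_iq_i\delta_{x_i}
\end{equation}
as measures, with finitely many $q_i\in\Z$. Moreover, the limit of $\frac12|\nabla\m_n|^2$ dominates $\frac12|\nabla\m|^2+4\pi\sum|q_i|\delta_{x_i}$. The following consequence is the argument of \cite{MS}, which goes back to \cite{BC}.

\begin{lemma}\label{lem:compact}
For $c<8\pi$ the set $\cM\cap\{E\le c\}$ is weakly compact, and $\J$ is weakly continuous on it. Hence $E_0$ is attained, and so is $e(j)$ whenever $e(j)<8\pi$. For $j\neq4\pi$, any minimizer for \eqref{eq:inf} is not equivariant, and after a joint rotation it satisfies $\J=j\e_3$ and \eqref{eq:EL}.
\end{lemma}

\begin{proof}
For a sequence in $\cM$ we have $Q(\m)+\sum q_i=0$ in \eqref{eq:cc}. If some $q_i\ne0$, the limiting energy is at least $4\pi(|Q(\m)|+\sum|q_i|)\ge8\pi$. This proves the first claim.

A field in $\cM$ with $|\J|\ne4\pi$ is not equivariant, so $\delta\J$ maps onto $\R^3$ by \eqref{eq:dJ}. A minimizer therefore satisfies $\delta E=\bs\Omega\cdot\delta\J$ for some $\bs\Omega\in\R^3$. Testing with infinitesimal joint rotations gives $\bs\Omega\times\J=0$.
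\end{proof}

\subsection*{The hemispheric state}
For $\z\in\St$ let
\[
U(s,\z)=\tfrac12|\e_3\times\z|^2+\tfrac\kappa2\big(1-(z_1\sin\theta+z_3\cos\theta)^2\big)\sin^2\theta .
\]
The energy of the field $R(\chi)\z(s)$ on the northern hemisphere is
\[
\cE(\z)=2\pi\int_{-\infty}^0\big[\tfrac12|\z'|^2+U(s,\z)\big]\dd s .
\]
Its minimum under the condition $\z(0)=\e_3$ exists by the direct method. We call it $E_*/2$.

\begin{lemma}\label{lem:hemi}
Every minimizer satisfies $\z(-\infty)=\e_3$. There is a smooth static solution $\m_*=R(\chi)(\sin h,0,\cos h)$ of energy $E_*$, where $h(\pi-\theta)=-h(\theta)$, $0\le h\le\theta$ on $[0,\frac\pi2]$, and
\begin{equation}\label{eq:h}
h''+h'\cot\theta-\frac{\sin h\cos h}{\sin^2\theta}+\frac\kappa2\sin2(\theta-h)=0 .
\end{equation}
\end{lemma}

\begin{proof}
If $\z$ is a minimizer, then so is $(\sqrt{1-z_3^2},0,|z_3|)=(\sin h,0,\cos h)$, where $0\le h\le\frac\pi2$ and $h$ vanishes at both ends. On a component of $\{h>\theta\}$, replacing $h$ by $\theta$ removes the anisotropy energy. It does not increase the Dirichlet energy, because $\frac12(h_s^2+\sin^2h)\ge h_s\sin h$ with equality for $h=\theta$. So $h\le\theta$. Hence $z_3$ never vanishes, and $\z(-\infty)=\e_3$. The odd extension of $h$ solves \eqref{eq:h}. Thus $\m_*$ is a finite energy solution away from the poles, and therefore a weak solution on $\St$.
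\end{proof}

Static solutions with this symmetry are studied in \cite{GMM}.

\section{Symmetry of unconstrained minimizers}
For a Lipschitz function $T$ with $T(0)=0$ and $T(\pi)=\pi$ we set
\[
\m_T=\cos T(\theta)\,\y-\sin T(\theta)\,\e_\theta,\qquad q=\frac{\sin T}{\sin\theta},\qquad b=q\cos\theta .
\]
Then $\m_T\in\cM$ is equivariant, $\J(\m_T)=4\pi\e_3$, and
\begin{equation}\label{eq:ET}
E(\m_T)=2\pi\int_0^\pi\Big[\frac{T'^2+b^2}2-2T'\sin^2T+1+\frac{\kappa-1}2\sin^2T\Big]\sin\theta\dd\theta ,
\end{equation}
as a special case of \eqref{eq:ETheta} below.

\begin{lemma}\label{lem:sym}
Every minimizer of $E$ in $\cM$ is a joint rotation of some $\m_T$ with $T'\ge|b|$ and $T'>0$ on $(0,\pi)$.
\end{lemma}

\begin{proof}
We adapt the level set proof of the P\'olya--Szeg\H{o} inequality, see \cite{Talenti}.

\emph{Step 1: moving frame.} Let $\m$ be a minimizer, and write $\m\cdot\y=\cos\Theta$ with $0\le\Theta\le\pi$. Since $\m$ is not homotopic to $\pm\y$, the function $\Theta$ takes both values $0$ and $\pi$. By analyticity, its level sets are null sets and it has finitely many critical values.

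On $\{0<\Theta<\pi\}$ we have $\m=\cos\Theta\,\y-\sin\Theta\,N$ with a unit tangent field $N$. Note that $\sin\Theta\,N$ is smooth on all of $\St$. Define a tangent field $A$ by $\del_XN\cdot(\y\times N)=X\cdot(\y\times A)$, and put $B=\sin\Theta\,A$. Then $\Div N=A\cdot N$, and $\Div A=-1$ because $\St$ has curvature one. Differentiating $\m$ gives
\begin{align*}
|\nabla\m|^2&=|\nabla\Theta-N|^2+|B-\cos\Theta\,N|^2,\\
\omega(\m)&=(\nabla\Theta-N)\cdot(B-\cos\Theta\,N)=-\Div(\cos\Theta\,A+\sin\Theta\,N).
\end{align*}
In particular $\nabla\Theta$ and $B$ are bounded. Since $\Div(\sin\Theta\cos\Theta\,N)$ has integral zero,
\begin{equation}\label{eq:ETheta}
E(\m)=\int_{\St}\Big[\frac{|\nabla\Theta|^2+|B|^2}2-2\sin^2\Theta\,\nabla\Theta\cdot N+1+\frac{\kappa-1}2\sin^2\Theta\Big]\dd\sigma .
\end{equation}
The flux of $A$ out of $\{\Theta<t\}$ equals $c-|\{\Theta<t\}|$ for a constant $c$. The formula for $\omega(\m)$ gives $0=4\pi Q(\m)=c+(c-4\pi)$, so $c=2\pi$.

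\emph{Step 2: rearrangement.} Define $T$ by $|\{\Theta<T(\theta)\}|=2\pi(1-\cos\theta)$. It is continuous, and smooth with $T'>0$ outside a finite set. Let $\langle\cdot\rangle$ denote the mean over $\{\Theta=T(\theta)\}$ with weight $1/|\nabla\Theta|$. The total weight is $2\pi\sin\theta/T'$, and $\int F\dd\sigma=2\pi\int\langle F\rangle\sin\theta\dd\theta$.

Write the flux of $N$ out of $\{\Theta<T(\theta)\}$ as $2\pi(1+\rho(\theta))\sin\theta$. The function $\rho$ is locally Lipschitz. As $\sin\Theta\,N$ is smooth, $(1+\rho)\sin T=O(\sin\theta)$. The isoperimetric inequality, Step 1 and the divergence theorem give
\begin{align*}
\langle|\nabla\Theta|\rangle&\ge T', &\langle\nabla\Theta\cdot B\rangle&=T'b,\\
\langle\nabla\Theta\cdot N\rangle&=(1+\rho)T', &\langle B\cdot N\rangle&=b+q\,(\rho\sin\theta)' .
\end{align*}
So $T$ is Lipschitz, and $E(\m)-E(\m_T)=2\pi\int\mathcal D\sin\theta\dd\theta$ with
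\[
\mathcal D=\tfrac12\langle|\nabla\Theta|^2+|B|^2\rangle-\tfrac12(T'^2+b^2)-2\rho\,T'\sin^2T .
\]

Where $\rho\le0$, we use $M=\langle|\nabla\Theta|^2\rangle\ge T'^2$ and $\langle|B|^2\rangle\ge T'^2b^2/M$. Minimizing over $M$ gives
\[
\mathcal D\ge-\tfrac12(|b|-T')_+^2+2|\rho|\,T'\sin^2T .
\]
Where $\rho>0$, we use instead $M\ge(1+\rho)^2T'^2$ and $\langle|B|^2\rangle\ge\langle B\cdot N\rangle^2\ge b^2+2bq(\rho\sin\theta)'$. Since $(bq\sin\theta)'=2qT'\cos T\cos\theta-q^2$, this gives
\[
\mathcal D\sin\theta\ge(\rho\sin^2T\cos\theta)'+\rho\big[T'^2-2qT'\cos(T-\theta)+q^2\big]\sin\theta+\tfrac12\rho^2T'^2\sin\theta .
\]
The bracket is nonnegative, and $\rho_+\sin^2T\cos\theta$ tends to zero at both ends of $(0,\pi)$. Integration yields
\begin{equation}\label{eq:rearr}
E(\m)\ge\mathcal R(T):=E(\m_T)-\pi\int_0^\pi(|b|-T')_+^2\sin\theta\dd\theta ,
\end{equation}
with equality only if $\rho\equiv0$.

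\emph{Step 3: removing the defect.} Integrating by parts in \eqref{eq:ET}, we find
\[
\mathcal R(T)=\mathrm{const}+2\pi\int_0^\pi\Big[\frac12(T'-|b|)_+^2+\int_0^{T(\theta)}H(\theta,t)\sin t\dd t\Big]\sin\theta\dd\theta ,
\]
where $H(\theta,t)=\sgn(\cos\theta)+(\kappa-1)\cos t+2\sin t\cot\theta$. There is $\theta_0\in(0,\pi)$ such that
\[
H>0\ \text{ if }\theta<\theta_0,\ 0<t\le T(\theta),\qquad H<0\ \text{ if }\theta>\theta_0,\ T(\theta)\le t<\pi .
\]
For $\kappa\le2$ take $\theta_0=\pi/2$. For $\kappa>2$ the function
\[
\frac{H}{\sin t}=(\kappa-2)\cot t+2\cot\theta+\frac{\cos t+\sgn(\cos\theta)}{\sin t}
\]
is strictly decreasing in both variables and runs from $+\infty$ to $-\infty$ along the graph of $T$. In this case $\theta_0$ is the point where it changes sign.

Let $x=\log\tan(T/2)-\int_{\pi/2}^\theta|\cot|$, so that $T'-|b|=x'\sin T$. Put $\tilde x(\theta)=\min_{[\theta,\theta_0]}x$ for $\theta\le\theta_0$ and $\tilde x(\theta)=\max_{[\theta_0,\theta]}x$ for $\theta\ge\theta_0$. Let $\tilde T$ be the corresponding profile. Then $\tilde T\le T$ to the left of $\theta_0$ and $\tilde T\ge T$ to the right. Almost everywhere, either $\tilde x'=0$, or $\tilde x=x$ and $\tilde x'=x'\ge0$.

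It follows that $\tilde T$ is Lipschitz with the correct end values, and that $\mathcal R(\tilde T)\le\mathcal R(T)$, strictly unless $\tilde T=T$. Since $\tilde x'\ge0$,
\[
E_0\le E(\m_{\tilde T})=\mathcal R(\tilde T)\le\mathcal R(T)\le E(\m)=E_0 .
\]

\emph{Step 4: equality.} We conclude that $T'\ge|b|$, that $\rho=0$ and $\mathcal D=0$, and that $\m_T$ is a minimizer. Now $M+T'^2b^2/M$ is strictly increasing for $M\ge T'^2$, so $M=T'^2$. Hence $\nabla\Theta=T'N$, and equality holds in the isoperimetric inequality. Over an interval of regular values, the level sets are therefore circles on which $|\nabla\Theta|$ is constant, so they are concentric.

After a joint rotation, $\m=\m_T$ on an annulus, and then everywhere by analyticity. Finally, $T'$ is smooth and $|b|$ has a corner at its only zero $\pi/2$. So $T'\ge|b|$ implies $T'>0$ on $(0,\pi)$.
\end{proof}

Together with Lemma \ref{lem:compact}, this shows that $e(j)>e(4\pi)=E_0$ for $j\ne4\pi$.

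\section{Role of the Hessian and rotation frequency}
The Hessian of $E$ at a static solution $\m$ is given, for $\ph\perp\m$, by
\begin{equation}\label{eq:Hess}
\cH(\ph)=\int_{\St}\Big[|\nabla\ph|^2-|\nabla\m|^2|\ph|^2+\kappa\big((\m\cdot\y)^2|\ph|^2-(\ph\cdot\y)^2\big)\Big]\dd\sigma .
\end{equation}
Let $\m=\m_T$ be a minimizer as in Lemma \ref{lem:sym}, and write $\ph=\alpha\,(\sin T\,\y+\cos T\,\e_\theta)+\beta\,\e_\chi$. By \eqref{eq:dJ}, $\m_T$ is also a critical point of $J_3$, with Hessian
\[
\cK(\ph)=\int_{\St}(\alpha\,\del_\chi\beta-\beta\,\del_\chi\alpha)\dd\sigma .
\]
We call $\ph$ \emph{oscillating} if $\alpha$ and $\beta$ have mean zero in $\chi$. Let $\mathcal Y$ be the space of oscillating fields $\ph\in H^1$ with $\delta\J(\m_T)\langle\ph\rangle=0$.

\begin{lemma}\label{lem:coercive}
There is $c>0$ such that $\cH(\ph)\ge c\|\ph\|_{H^1}^2$ for all $\ph\in\mathcal Y$.
\end{lemma}

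\begin{proof}
We compare Fourier modes, as in \cite{Mironescu, LM}. The form $\cH$ splits into the modes $(\alpha,\beta)=(f(\theta)\cos\ell\chi,\,g(\theta)\sin\ell\chi)$ and their shifts by $\pi/(2\ell)$. On such a mode it equals $\pi\cH_\ell(f,g)$, where, with $h=\theta-T$,
\begin{align*}
\cH_\ell=\int_0^\pi\Big[&f'^2+g'^2+\frac{(\ell f+g\cos h)^2+(\ell g+f\cos h)^2}{\sin^2\theta}\\
&+\Big(\kappa\cos2T-\frac{\sin^2h}{\sin^2\theta}\Big)f^2+(\kappa\cos^2T-h'^2)g^2\Big]\sin\theta\dd\theta .
\end{align*}
Let $f,g$ have compact support in $(0,\pi)$. Then
\begin{equation}\label{eq:modes}
\cH_\ell\ge\cH_1+(\ell-1)^2\int_0^\pi\frac{f^2+g^2}{\sin\theta}\dd\theta\qquad(\ell\ge1).
\end{equation}
Tilting the axis of $\m_T$ produces the solution $(f,g)=(T',-q)$ of the Euler--Lagrange system of $\cH_1$. Substituting $f=T'\xi$ and $g=-q\eta$, and writing $\zeta=\xi-\eta$, we therefore get
\[
\cH_1=\int_0^\pi\Big[T'^2\xi'^2+q^2\eta'^2+\frac{2T'q\cos h}{\sin^2\theta}\,\zeta^2\Big]\sin\theta\dd\theta .
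\]
We insert the identity
\[
\frac{2T'q\cos h}{\sin\theta}=(q^2\cos\theta)'+q^2\,\frac{1+\cos^2\theta}{\sin\theta}+2T'q^2\sin\theta
\]
and integrate by parts. The result is
\begin{align*}
\cH_1=\int_0^\pi\Big[&(T'^2-b^2)\xi'^2+q^2\Big(\xi'\cos\theta-\frac\zeta{\sin\theta}\Big)^2\\
&+q^2(\eta'+\zeta\cot\theta)^2+2T'q^2\zeta^2\Big]\sin\theta\dd\theta .
\end{align*}
All terms are nonnegative by Lemma \ref{lem:sym}. Points have zero capacity, so by density and Fatou's lemma the resulting lower bounds hold for all $H^1$ fields in the respective mode.

Thus $\cH\ge0$ on oscillating fields. A null vector must have $\ell=1$ with $\xi=\eta$ constant, so it is an infinitesimal joint rotation about some $\bs a\perp\e_3$. On this field $\delta\J$ takes the value $4\pi\bs a\times\e_3$. Hence $\cH$ is positive definite on $\mathcal Y$. It is coercive there, being a compact perturbation of $\|\cdot\|_{H^1}^2$.
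\end{proof}

The fields $(\alpha,\beta)=f(\theta)(\cos2\chi,\pm\sin2\chi)$ with $f\in C_c^\infty(0,\pi)$ lie in $\mathcal Y$. They form an infinite dimensional space $\mathcal Y_\pm$ on which $\pm\cK$ is positive definite. So we may define
\begin{equation}\label{eq:Omega}
\Omega_\pm=\inf\{\cH(\ps):\ps\in\mathcal Y\text{ smooth},\ \cK(\ps)=\pm1\}<\infty,
\end{equation}
where the infimum is also taken over all minimizers $\m_T$.

\subsection*{Proof of (B)}
If $\ps$ is admissible in \eqref{eq:Omega}, then $\Pi(\m_T+t\ps)$ has energy $E_0+\frac12t^2\cH(\ps)+O(t^3)$ and $|\J|=4\pi\pm\frac12t^2+O(t^3)$. Hence
\begin{equation}\label{eq:upper}
\limsup_{j\to4\pi\pm}\frac{e(j)-E_0}{|j-4\pi|}\le\Omega_\pm .
\end{equation}
In particular $e(j)<8\pi$ for $j$ near $4\pi$, and it is attained.

Let $j_n\to4\pi\pm$, and let $\m_n$ be minimizers with $\J(\m_n)=j_n\e_3$ and multipliers $\Omega_n$. It suffices to prove the asserted limits along a subsequence. By Lemmas \ref{lem:compact} and \ref{lem:sym} we may assume that $\m_n$ converges weakly to a minimizer $\m_T$. The energies converge, so the convergence is strong in $H^1$.

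We first bound $\Omega_n$. By minimality, the second derivative of $\ph\mapsto(E-\Omega_nJ_3)(\Pi(\m_n+\ph))$ at $0$ is nonnegative on the kernel of $\delta\J(\m_n)$, which has codimension three. This kernel meets a fixed four-dimensional subspace of $\mathcal Y_+$ nontrivially. On that subspace the second derivatives of $E$ and $J_3$ converge to $\cH$ and $\cK$. So $\Omega_n$ is bounded above, and the same argument with $\mathcal Y_-$ bounds it below. Consequently $\m_n\to\m_T$ smoothly.

Write $\m_n=\Pi(\m_T+\bar\ph_n+\ps_n)$ with tangent fields $\bar\ph_n$ and $\ps_n$, where $Z\bar\ph_n=0$ and $\ps_n$ is oscillating. The equivariant field $\Pi(\m_T+\bar\ph_n)$ has $\J=4\pi\e_3$ and $E\ge E_0$. In particular $\eps_n=\|\ps_n\|_{H^1}\ne0$.

In this chart the first derivatives of $E$ and $J_3$ at $\bar\ph_n$ vanish on oscillating fields, by rotational invariance. The second derivatives, viewed as quadratic forms on $H^1$, depend continuously on the base point in $C^1$. Expanding $E$, $J_3$, and \eqref{eq:EL} tested with $\ps_n$, we obtain
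\begin{align*}
e(j_n)-E_0&\ge\tfrac12\cH(\ps_n)+o(\eps_n^2),\\
j_n-4\pi&=\tfrac12\cK(\ps_n)+o(\eps_n^2),\\
\cH(\ps_n)&=\Omega_n\cK(\ps_n)+o(\eps_n^2).
\end{align*}
Expanding $J_1=J_2=0$ gives $\delta\J(\m_T)\langle\ps_n\rangle=o(\eps_n)$. After subtracting an infinitesimal rotation of size $o(\eps_n)$, we may thus assume $\ps_n\in\mathcal Y$ in these three relations.

Lemma \ref{lem:coercive} now gives $\Omega_n\cK(\ps_n)\ge c\eps_n^2$. Both $\Omega_n$ and $\cK(\ps_n)/\eps_n^2$ are bounded, so both stay away from zero, and they have the sign of $j_n-4\pi$. Therefore
\[
\Omega_\pm\le\frac{\cH(\ps_n)}{|\cK(\ps_n)|}=|\Omega_n|+o(1)\le\frac{e(j_n)-E_0}{|j_n-4\pi|}+o(1).
\]
By \eqref{eq:upper}, all these terms converge to $\Omega_\pm$, which is therefore positive. \qed

\section{Energy bounds and range of attainment}
\begin{lemma}\label{lem:range}
We have $e(j)<8\pi$, so that \eqref{eq:inf} is attained, if $\kappa\le2$ and $0\le j\le4\pi$, and also if
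\[
\kappa<4\quad\text{and}\quad0\le j\le12\pi-\frac{32\pi\kappa}{4-\kappa}\log\frac4\kappa .
\]
For each $j_1<12\pi$ there is $\delta>0$ such that $e\le8\pi-\delta$ on $[0,j_1]$ for all small $\kappa$.
\end{lemma}

\begin{proof}
For $\lambda\ge0$ let $\m=R(-\chi)(\sin h,0,\cos h)$ with $\tan(h/2)=\lambda \exp(-|s|)$. This field has degree zero and is conformal or anticonformal on each hemisphere. Hence
\[
E(\m)<\frac{8\pi\lambda^2}{1+\lambda^2}+2\pi\kappa ,
\]
and the right side is at most $8\pi$ when $1+\lambda^2\le4/\kappa$. We have $J_1=J_2=0$, and an integration by parts gives
\[
J_3=2\int_{\St}m_3\dd\sigma-4\pi=-12\pi+32\pi\int_0^1\frac{\dd x}{(1+\lambda^2x)(1+x)^2}.
\]
This equals $4\pi$ for $\lambda=0$ and $0$ for $\lambda=1$. It is at most $-12\pi+32\pi\lambda^{-2}\log(1+\lambda^2)$. All claims follow from the intermediate value theorem.
\end{proof}

\begin{lemma}\label{lem:static}
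Let $\delta>0$. If $\kappa$ is small enough, every static solution $\m\in\cM$ with $E(\m)\le8\pi-\delta$ is equivariant.
\end{lemma}

\begin{proof}
Consider such solutions $\m_n$ with $\kappa_n\to0$. Suppose that $\|\nabla\m_n\|_\infty$ is unbounded. Rescaling at a maximum point yields a nonconstant harmonic map $\R^2\to\St$ of finite energy. It extends to $\St$ by \cite{SU}, and so it has nonzero degree. Then some disc carries a charge $|\int\omega(\m_n)|\ge4\pi-o(1)$, and its complement carries the opposite charge. This forces $E(\m_n)\ge8\pi-o(1)$, a contradiction.

So a subsequence converges in $C^1$ to a harmonic map of degree zero, which is constant. Rotate so that $\int\m_n\dd\sigma$ is parallel to $\e_3$. Then $\ph=Z\m_n$ has mean zero and lies in the kernel of \eqref{eq:Hess}. The Poincar\'e inequality gives
\[
0\ge\big(2-\|\nabla\m_n\|_\infty^2-\kappa_n\big)\|\ph\|_{L^2}^2 ,
\]
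so $Z\m_n=0$ for large $n$.
\end{proof}

Non-attainment rests on a sharp inequality between energy and angular momentum.

\begin{lemma}\label{lem:sharp}
Let $\kappa\le\frac12$. For all $\m\in H^1(\St;\St)$,
\[
E(\m)-J_3(\m)\ge E_*-4\pi+\frac1{12}\int_{\St}|\m-\m_*|^2\dd\sigma .
\]
\end{lemma}

\begin{proof}
In an oriented orthonormal frame, write $X=(X_1,X_2)$ for the differential of $\m$. Split it into the orthogonal parts
\[
X^\pm=\tfrac12\big(X_1\pm X_2\times\m,\ X_2\pm\m\times X_1\big).
\]
Then $|X^\pm|^2=\frac12|X|^2\pm\omega(\m)$. With $w_\pm=1\mp\cos\theta$, the functional $F=E-J_3$ becomes
\[
F(\m)=\int_{\St}\Big[\frac12\sum_\pm w_\pm|X^\pm|^2-m_3+\frac\kappa2\big(1-(\m\cdot\y)^2\big)\Big]\dd\sigma .
\]
Define $Y^\pm$ in the same way from $\m_*$, and put $\ph=\m-\m_*$. Expanding the squares,
\begin{align*}
F(\m)-F(\m_*)&=L(\ph)+\int_{\St}\Big[\sum_\pm w_\pm\Big(\frac12|X^\pm-Y^\pm|^2-X^\mp:Y^\pm\Big)-\frac\kappa2(\ph\cdot\y)^2\Big]\dd\sigma,\\
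L(\ph)&=\int_{\St}\Big[\sum_\pm w_\pm\nabla\ph:Y^\pm-\phi_3-\kappa(\m_*\cdot\y)(\ph\cdot\y)\Big]\dd\sigma .
\end{align*}
The field $\m_*$ is critical for both $E$ and $J_3$, so $L$ vanishes on fields orthogonal to $\m_*$. As in \cite{LM}, we use $\ph\cdot\m_*=-\frac12|\ph|^2$ to get
\[
L(\ph)=\frac12\int_{\St}\Big[\cos h+\kappa(\m_*\cdot\y)^2-\sum_\pm w_\pm|Y^\pm|^2\Big]|\ph|^2\dd\sigma .
\]

Next we claim that $|X^\mp:Y^\pm|\le\frac14|\ph|^2|X^\mp||Y^\pm|$. Indeed, this product has the form $\bs\xi\cdot\bs\eta-(\m\times\bs\xi)\cdot(\m_*\times\bs\eta)$, where $\bs\xi\perp\m$, $\bs\eta\perp\m_*$, $2|\bs\xi|^2=|X^\mp|^2$ and $2|\bs\eta|^2=|Y^\pm|^2$. In components along and across a great circle through $\m$ and $\m_*$, it equals $(1-\m\cdot\m_*)(\xi_2\eta_2-\xi_1\eta_1)$. This proves the claim.

We now use $|X^\mp|\le|X^\mp-Y^\mp|+|Y^\mp|$, Young's inequality and $|\ph|\le2$. This gives $F(\m)-F(\m_*)\ge\frac12\int\Gamma|\ph|^2\dd\sigma$ with
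\[
\Gamma=\cos h-\kappa-\sum_\pm\Big(w_\pm+\frac{w_\pm^2}{4w_\mp}\Big)|Y^\pm|^2-|Y^+||Y^-| .
\]

By symmetry it suffices to bound $\Gamma$ for $\theta\le\pi/2$. Let $g=\sin h/\sin\theta$ and $W=g-h'$, so that $|Y^+|^2=\frac12(2g-W)^2$ and $|Y^-|^2=\frac12W^2$. By \eqref{eq:h} and $0\le h\le\theta$,
\[
(W\sin\theta)'+W\cos h=\tfrac\kappa2\sin2(\theta-h)\sin\theta\in\big[0,\tfrac\kappa2\sin\theta\big].
\]
Integrating from $0$ gives $0\le W\le\frac\kappa2\tan\frac\theta2$. Further,
\[
g'\sin\theta=g(\cos h-\cos\theta)-W\cos h\ge-W,\qquad g(\tfrac\pi2)=0,
\]
so $0\le g\le\kappa/2$. Hence
\[
|Y^+|^2\le\frac{\kappa^2}2,\qquad|Y^-|^2\le\frac{\kappa^2}8\,\frac{w_+}{w_-},\qquad\cos h\ge1-\frac{\kappa^2}4 .
\]
Since $w_+\le1\le w_-\le2$, we obtain $\Gamma\ge1-\kappa-\frac{21}{16}\kappa^2\ge\frac{11}{64}>\frac16$.
\end{proof}

\subsection*{Proof of (C)}
Attainment for $j\le j_1$ and small $\kappa$ follows from Lemmas \ref{lem:compact} and \ref{lem:range}. For $j\ne4\pi$ the minimizers are not equivariant, so $\Omega\ne0$ by Lemma \ref{lem:static}.

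Now let $\kappa\le\frac12$ and $j=4\pi+8\pi n$ with an integer $n\ge1$. Lemmas \ref{lem:sym} and \ref{lem:sharp} show that $\m_*$ minimizes $E$ in $\cM$, and that $E(\m)>E_0+8\pi n$ whenever $|\J(\m)|=j$. It remains to prove $e(j)\le E_0+8\pi n$.

Let $\eps>0$. Small perturbations of $\m_*$ in the directions $\mathcal Y_-$ and $\mathcal Y_+$ give a path in $\cM$ with the following properties: its fields equal $\m_*$ near the poles, $E\le E_0+\eps$, $J_1=J_2=0$, and $J_3$ passes from below $4\pi$ to above $4\pi$.

At a cost $o(1)$ in $H^1$, we make these fields equal to $\e_3$ on two shrinking polar caps. Into the northern cap we insert a map of degree $n$, and into the southern cap a map of degree $-n$. Both are chosen with boundary value $\e_3$ and Dirichlet energy $4\pi n+o(1)$, as truncated rational or antirational maps. Uniformly along the path, this adds $8\pi n+o(1)$ to $E$ and $8\pi n\e_3+o(1)$ to $\J$. So some field on the new path has $|\J|=j$ and $E\le E_0+8\pi n+2\eps$. \qed

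\section{Rotating waves of arbitrary angular momentum}
To prove (A) we may take $\J_0=j\e_3$ with $j\ge0$. We put
\[
P_0=j+4\pi,\qquad\mu_0=\tanh(P_0/8\pi).
\]
The order $k\ge3$ of a discrete symmetry will serve as a large parameter, a device known from semilinear problems \cite{WY}.

\subsection*{Co-rotating frame}
Let $O=\operatorname{diag}(1,1,-1)R(\pi/k)$. The transformation $\m\mapsto-O^{-1}\m\circ O$ has finite order, preserves $E$, reverses $Q$, and rotates $\J$ about $\e_3$ by $\pi-\pi/k$. Let $\cM_k$ be its fixed point set in $H^1(\St;\St)$. Then $\cM_k\subset\cM$, and $J_1=J_2=0$ on $\cM_k$.

We write $\m\in\cM_k$ as $\m=R(\chi)\vv(ks,k\chi)$. The map $\vv(\tau,\varphi)$ is defined on the cylinder $\cC=\R\times(\R/2\pi\Z)$ and satisfies
\begin{equation}\label{eq:glide}
\vv(-\tau,\varphi+\pi)=R(\pi)\vv(\tau,\varphi).
\end{equation}
In these variables
\begin{equation}\label{eq:Ek}
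E=kD(\vv)+I(\vv)+\frac1k\int_{\cC}U(\tau/k,\vv),
\end{equation}
where
\[
D(\vv)=\frac12\int_\cC|\nabla\vv|^2,\qquad I(\vv)=\int_\cC\e_3\cdot(\vv\times\del_\varphi\vv).
\]
Let $\oint$ denote integration in $\varphi$. Wirtinger's inequality gives
\begin{equation}\label{eq:Wirt}
\Big|\oint\vv\times\del_\varphi\vv\Big|\le\oint|\del_\varphi\vv|^2 .
\end{equation}
Hence $(k-2)D\le E$ and $\e_3\times\vv\in L^2(\cC)$. It follows that the $\varphi$-mean $\bar\vv(\tau)$ tends to $p\e_3$ as $\tau\to\pm\infty$, with a \emph{polarity} $p=\pm1$.

Define the area function and the reduced momentum by
\[
a(\tau)=\frac1{4\pi}\int_{-\infty}^\tau\oint\omega(\vv),\qquad P=4\pi\int_\R a(\tau)\sech^2(\tau/k)\dd\tau .
\]
By \eqref{eq:glide}, $a$ is even and vanishes at infinity, so $D\ge8\pi\max|a|$. With $\bs u(s,\chi)=\vv(ks,k\chi)$ we have $\m\cdot(\del_s\m\times\del_\chi\m)=\omega(\bs u)-\del_su_3$. Therefore
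\begin{equation}\label{eq:JP}
J_3=\iint\big[\del_s(u_3\tanh s)-\omega(\bs u)\tanh s\big]\dd s\dd\chi=4\pi p+P .
\end{equation}
Unlike $J_3$, the functional $P$ is not affected by bubbling at the poles in the energy range that we use. We shall minimize $E$ in $\cM_k$ subject to $P=P_0$, and then show that $p=-1$.

\subsection*{A sharp bound on the cylinder}
For $0<\mu<1$ let
\[
\bs V_\mu=R(\varphi)(\sin\vartheta,0,\cos\vartheta),\qquad\tan\frac{\vartheta(\tau)}2=\frac{\mu\sech(\mu\tau)}{\sqrt{1-\mu^2}} .
\]
The profile $\vartheta$ is that of the precessing soliton of an easy-axis spin chain \cite{KIK}. It solves $-\vartheta''+\sin\vartheta\cos\vartheta=(1-\mu^2)\sin\vartheta$. The area function is $a=\sin^2(\vartheta/2)$, and direct integration gives
\[
\max a=\mu^2,\qquad4\pi\int_\R a=8\pi\artanh\mu,\qquad D(\bs V_\mu)=8\pi\mu .
\]
We write $\bs V=\bs V_{\mu_0}$ and $I_0=I(\bs V)=2\pi\int\sin^2\vartheta>0$.

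Now let $\vv$ be any map with $D(\vv)<\infty$, $a(\pm\infty)=0$ and $|a|<1$. For almost every $\tau$ the loop $\vv(\tau,\cdot)$ encloses the oriented area $4\pi a(\tau)$ modulo $4\pi$, and
\begin{equation}\label{eq:iso}
\oint|\del_\varphi\vv|^2\ge8\pi|a|(1-|a|).
\end{equation}
If $a\ne0$, equality holds only for a circle traversed once at constant speed. This is the spherical isoperimetric inequality combined with Cauchy--Schwarz. For loops with self-intersections, one applies it to the superlevel sets of the winding number and uses the strict subadditivity of $\sqrt{x(1-x)}$ on $\R/\Z$.

Suppose that $a$ has its maximum $\mu^2>0$ at $\tau_0$. Put
\[
\gamma=\sgn(\tau_0-\tau)\sqrt{\frac{\mu^2-a}{1-a}}\ \text{ where }a>0,\qquad\gamma=0\ \text{ elsewhere},
\]
and $\bs r=\del_\tau\vv-\gamma\,\del_\varphi\vv\times\vv$. Completing the square in the manner of Bogomolny, we obtain
\begin{equation}\label{eq:Bog}
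\frac12\oint|\nabla\vv|^2=4\pi\gamma a'+4\pi(1-\mu^2)a_++d,
\end{equation}
where
\[
d=\frac12\oint|\bs r|^2+\frac{1-\gamma^2}2\Big(\oint|\del_\varphi\vv|^2-8\pi a_+(1-a_+)\Big).
\]
Both terms of $d$ are nonnegative by \eqref{eq:iso}. Moreover $\int\gamma a'=2\mu-2(1-\mu^2)\artanh\mu$. If $P=P_0$, then $4\pi\int a_+\ge P_0$, and so
\begin{equation}\label{eq:lower}
D(\vv)\ge\Psi(\mu)+\int_\R d,\qquad\Psi(\mu)=8\pi\mu+(1-\mu^2)(P_0-8\pi\artanh\mu).
\end{equation}
Since $\Psi'=-2\mu(P_0-8\pi\artanh\mu)$, the function $\Psi$ decreases up to $\mu_0$ and increases afterwards. Its minimum is $8\pi\mu_0<8\pi$.

\begin{lemma}\label{lem:exist}
For large $k$, the minimum of $E$ on $\cM_k\cap\{P=P_0\}$ is attained by some $\m_k$, and
\begin{equation}\label{eq:upperk}
E(\m_k)\le8\pi\mu_0k-I_0+E_*+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Given $\eps>0$, choose a path $\z$ that equals $-\e_3$ near $0$ and near $-\infty$, with $2\cE(\z)\le E_*+\eps$. For $|\tau|\le\sqrt k$ let $\vv=\operatorname{diag}(1,-1,-1)\bs V_\mu$, with $\vartheta$ cut off to zero on $\sqrt k-1\le|\tau|\le\sqrt k$. For $\tau<-\sqrt k$ let $\vv=\z(\tau/k)$, and extend by \eqref{eq:glide}.

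Since $\vartheta$ decays exponentially, $P=8\pi\artanh\mu+O(k^{-2})$ uniformly for $\mu$ near $\mu_0$. So $P=P_0$ for some $\mu=\mu_0+O(k^{-2})$. By \eqref{eq:Ek}, the energy is $8\pi\mu_0k-I_0+2\cE(\z)+o(1)$. This proves \eqref{eq:upperk} for the infimum.

For large fixed $k$, a minimizing sequence thus has $D\le c<8\pi$. We pass to a weak limit in $\cM_k$, with area function $a$. The involution of $\cC$ in \eqref{eq:glide} has no fixed point, so atoms in \eqref{eq:cc} on $\cC$ come in pairs. As $c<8\pi$, there are none.

The area functions $a_n$ are bounded in $BV$, so a subsequence converges almost everywhere to $a$ plus a constant. They are also bounded in $L^1$, by \eqref{eq:iso} and $|a_n|\le c/8\pi$. Hence the constant is zero. Dominated convergence shows that the limit satisfies $P=P_0$.
\end{proof}

We attach the index $k$ to all quantities associated with $\m_k$.

\begin{lemma}\label{lem:inner}
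Along a subsequence, $\vv_k\to\vv=S\bs V$ in $L^2_{\rm loc}$ and $\nabla\vv_k\to\nabla\vv$ in $L^2(\cC)$. Here $S\in\mathrm{SO}(3)$ and $S\e_3=\varsigma\e_3$ with $\varsigma=\pm1$.
\end{lemma}

\begin{proof}
From $(k-2)D\le E$, \eqref{eq:lower} and \eqref{eq:upperk} we get $D(\vv_k)\to8\pi\mu_0$, $\mu_k\to\mu_0$ and $\int d_k\to0$. The definition of $d_k$ also gives $\oint|\nabla\vv_k|^2\le C(1+d_k)$.

Translate the maximum point $\tau_k$ of $a_k$ to $0$. By the last bound, a subsequence of the translated $a_k$ converges locally uniformly to some $a$. The translated $\vv_k$ converge weakly to some $\vv$, without atoms in \eqref{eq:cc}. As in Lemma \ref{lem:exist}, $a$ is integrable and is the area function of $\vv$. Its maximum is $a(0)=\mu_0^2$.

Integrate \eqref{eq:Bog} over a bounded interval. The first two terms on the right converge, since $\gamma a'$ is an exact derivative on each side of $0$. The left side is lower semicontinuous. Hence $d=0$ for $\vv$.

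On the component of $\{a>0\}$ containing $0$, the equality case of \eqref{eq:iso} gives $\vv=S(\tau)\bs w$. Here $S(\tau)\in\mathrm{SO}(3)$ and $\bs w=R(\varphi)(\sin\tilde\vartheta,0,\cos\tilde\vartheta)$ with $a=\sin^2(\tilde\vartheta/2)$. Writing $S^{-1}S'=\bs c\,\times$, the equation $\bs r=0$ reads
\[
(\tilde\vartheta'-\gamma\sin\tilde\vartheta)\,\del_{\tilde\vartheta}\bs w+\bs c\times\bs w=0 .
\]
The product $(\bs c\times\bs w)\cdot\del_{\tilde\vartheta}\bs w$ has mean zero in $\varphi$. So $\tilde\vartheta'=\gamma\sin\tilde\vartheta$ and $\bs c=0$.

Thus $\tilde\vartheta$ is the profile of $\bs V$, possibly with a constant piece inserted at its maximum. Such a piece is excluded by $D(\vv)\le8\pi\mu_0$. Therefore $\vv=S\bs V$ and $D(\vv)=\lim D(\vv_k)$, which gives strong convergence of the gradients.

By \eqref{eq:glide}, the original maps carry half of their Dirichlet energy on each side of $\tau=0$. Hence $\tau_k\to0$, and no translation is needed. Finally, \eqref{eq:glide} at infinity gives $R(\pi)S\e_3=S\e_3$.
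\end{proof}

\begin{lemma}\label{lem:polarity}
For all large $k$ the polarity of $\m_k$ is $-1$.
\end{lemma}

\begin{proof}
Suppose that $p_k=1$ along a subsequence, to which we apply Lemma \ref{lem:inner}. By \eqref{eq:Wirt}, $I(\vv_k)\to\varsigma I_0$. Put
\[
G_k^\pm=\int_{\cC\cap\{\pm\tau>0\}}\Big[\frac k2|\bs r_k|^2+\frac1kU(\tau/k,\vv_k)\Big].
\]
From \eqref{eq:Ek}, \eqref{eq:lower} and \eqref{eq:upperk} we obtain
\begin{equation}\label{eq:G}
\limsup\,(G_k^-+G_k^+)\le E_*-(1+\varsigma)I_0 .
\end{equation}
For $s\le0$ define the corrected mean
\[
\z_k(s)=\bar\vv_k(ks)-\frac1{2\pi}\int_{-\infty}^{ks}\gamma_k\oint\del_\varphi\vv_k\times\vv_k\dd\tau .
\]
Then $\z_k'(s)=k\bar{\bs r}_k(ks)$, and so
\begin{equation}\label{eq:outer}
G_k^-\ge\int_{-\infty}^0\Big[\pi|\z_k'|^2+\oint U\big(s,\vv_k(ks,\cdot)\big)\Big]\dd s .
\end{equation}
Thus a subsequence of $\z_k$ converges to some $\z$, locally uniformly on $(-\infty,0]$ and weakly in $H^1_{\rm loc}$.

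By \eqref{eq:Wirt}, the trace inequality and the convergence of $\nabla\vv_k$ in $L^2(\cC)$,
\begin{equation}\label{eq:tight}
\sup_k\ \sup_{s\le-\Lambda/k}\ \oint|\vv_k(ks,\cdot)-\z_k(s)|^2\to0\qquad\text{as }\Lambda\to\infty .
\end{equation}
Hence $|\z|=1$. Evaluating at $s=-\Lambda/k$, and letting first $k$ and then $\Lambda$ tend to infinity, gives $\z(0)=\varsigma\e_3$.

Lower semicontinuity in \eqref{eq:outer} now yields $\liminf G_k^-\ge\cE(\z)\ge E_*/2$. The same bound holds for $G_k^+$. Comparison with \eqref{eq:G} shows that $\varsigma=-1$ and $G_k^-\to\cE(\z)=E_*/2$. By Lemma \ref{lem:hemi}, applied to $-\z$, we have $\z(-\infty)=-\e_3$.

We can therefore fix $s_0<0$ with two properties for all large $k$: the third component of $\z_k(s_0)$ is below $-\frac12$, and $(-\infty,s_0)$ contributes less than $\pi$ to \eqref{eq:outer}. But $\z_k(-\infty)=\e_3$, so this component crosses $[-\frac12,\frac12]$ within $(-\infty,s_0)$. During the crossing $\oint U\ge\pi/4$ by \eqref{eq:tight}, so the integrand is at least $\pi|\z_k'|$. The contribution is then at least $\pi$, a contradiction.
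\end{proof}

\subsection*{Proof of (A)}
By \eqref{eq:JP} and Lemma \ref{lem:polarity}, $\J(\m_k)=(P_0-4\pi)\e_3=\J_0$. The energy asymptotics follows from \eqref{eq:Ek}, \eqref{eq:lower} and \eqref{eq:upperk}.

Since $P_0\ne0$, we have $Z\m_k\ne0$. If $\m_k$ were equivariant about another axis, it would also be equivariant about the image of that axis under $R(2\pi/k)$. It would then be fixed by $\mathrm{SO}(3)$, so $\m_k=\pm\y$, contrary to $Q=0$. Hence $\m_k$ is not equivariant.

Uniformly small variations preserve the polarity, so $\m_k$ is a local minimizer of $E$ in $\cM_k$ at fixed $J_3$. The forms $\delta E(\m_k)$ and $\delta J_3(\m_k)\neq0$ are invariant under the finite symmetry group. By averaging, they are determined by their values on symmetric variations. The multiplier rule in $\cM_k$ therefore gives \eqref{eq:EL} for all variations, with some $\Omega_k$. In particular $\m_k$ is smooth.

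Finally, we test \eqref{eq:EL} with the variation $\ph_k=\vv_k\times\ps$ of $\vv_k$, for a fixed $\ps\in C_c^\infty(\cC;\R^3)$. By \eqref{eq:dJ} and \eqref{eq:Ek},
\[
\int_\cC\nabla\vv_k:\nabla\ph_k+O(1/k)=\frac{\Omega_k}k\int_\cC\vv_k\cdot(\ph_k\times\del_\varphi\vv_k)\sech^2(\tau/k).
\]
Both integrals converge along any subsequence as in Lemma \ref{lem:inner}. For $\vv=S\bs V$ and $\ph=\vv\times\ps$, the equation for $\vartheta$ gives
\[
\int_\cC\nabla\vv:\nabla\ph=(1-\mu_0^2)\int_\cC\vv\cdot(\ph\times\del_\varphi\vv),
\]
and the last integral is nonzero for a suitable $\ps$. Hence $\Omega_k/k\to1-\mu_0^2>0$, and $\m_k$ is a rotating wave for all large $k$. \qed

\end{document}
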